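\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{exam}[lem]{Example}
\newtheorem{prob}[lem]{Problem}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\setm{\setminus}
\newcommand\sums[1]{\langle #1\rangle}

\begin{document}

\title{Connecting the Nowhere-Zero Flows on a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A move changes a nowhere-zero flow on the edges of a single circle and leaves it nowhere zero. Esperet, Hendrey, Lagoutte, Marseloo, Norin, and Steiner left open whether there is one integer $k$ such that, on every graph without isthmi, any two nowhere-zero $k$-flows can be joined by moves through nowhere-zero $k$-flows. We prove that every $k\ge10^9$ has this property, and that polynomially many moves suffice. The proof treats the flows as the lattice points of an inside-out polytope and passes between its regions by crossing few walls at a time. We also prove the corresponding statement for flows in every finite abelian group of order at least $4\cdot10^5$; the earlier threshold was about $10^{694}$.
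\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A \emph{flow} on a graph $\Gamma=(V,E)$, whose edges have been given fixed directions, assigns to each edge an element of an abelian group so that inflow equals outflow at every node. It is \emph{nowhere zero} if no edge receives $0$. A \emph{$k$-flow} is an integral flow with all absolute values less than $k$. Sending one unit around a \emph{circle} (a connected $2$-regular subgraph), in either direction, gives a \emph{circle flow} $\chi\in\{0,\pm1\}^E$. A \emph{move} adds a multiple of one circle flow. Two nowhere-zero $k$-flows are \emph{joined} if a sequence of moves leads from one to the other through nowhere-zero $k$-flows. The same word applies to nowhere-zero flows in a fixed group.

Tutte \cite{Tchromatic} conjectured that every graph without isthmi has a nowhere-zero $5$-flow, and Seymour \cite{Seymour} proved that it has a nowhere-zero $6$-flow. Recently Esperet, Hendrey, Lagoutte, Marseloo, Norin, and Steiner \cite{EHLMNS} asked when all the nowhere-zero flows on such a graph are joined. They showed that this can fail for $5$-flows. They also showed that it always holds for flows in $\bbZ_2^8$ and in every sufficiently large abelian group, the threshold being about $10^{694}$. Cranston, Li, Su, Wang, and Xu \cite{CLSWX} lowered that threshold to a few million for $4$-edge-connected graphs. For integral flows, \cite{EHLMNS} proves that $k=7$ works for planar graphs and that each graph has some $k$ that works for it. Whether one $k$ serves for all graphs was left open and, as far as we know, has remained so.

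Here we show that every $k\ge10^9$ serves for all graphs (Theorem~\ref{T:int}). This does not follow from the theorem for $\bbZ_k$, because a move that is permitted modulo $k$ may carry an integral flow out of range. We also reduce the threshold for groups to $4\cdot10^5$, for all graphs without isthmi (Theorem~\ref{T:group}). There the existence of a threshold is due to \cite{EHLMNS}, and our contribution is its size.

Our starting point is the geometry by which Beck and Zaslavsky \cite{Flows} explained Kochol's theorem \cite{Kochol} that the nowhere-zero $k$-flows are counted by a polynomial. They view these flows as the lattice points of an inside-out polytope, all of whose regions are integral by total unimodularity. The same integrality shows that the flows within one region are joined, so our task is to get from one region to another. The main new step is a general-position statement that is uniform in the dimension (Proposition~\ref{P:transport}): a path in the cycle space of a suitable subgraph can be perturbed by a bounded amount so that it crosses at most four walls at once. We also borrow two standard devices of flow theory. One is Jaeger's use of a covering by cotrees \cite{Jaeger}. The other is the enlargement of a good subgraph after contracting it, as in \cite{Seymour,JLPT}.

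\section{Moving in an inside-out polytope}\label{method}

Graphs are finite and may have loops and multiple edges. Throughout, $\Gamma$ has no isthmi. For $u\in\bbR^E$ we write $|u|$ for the largest absolute value of an entry.

It is enough to treat connected graphs, one component at a time. Suppose two edges $e,e'$ form a cut. Every flow then has the same value on both, up to sign. Contracting $e$ gives a bijection on flows that preserves nowhere-zero flows and $k$-flows, and every circle of $\Gamma/e$ comes from a circle of $\Gamma$. So in proving our theorems we may assume that $\Gamma$ is \emph{$3$-edge-connected}, meaning that at least three edges leave every nonempty proper subset of $V$.

\subsection{Regions}

Let $Z\subseteq\bbR^E$ be the space of real flows, let $P:=Z\cap[-1,1]^E$, and let $\cH$ be the arrangement cut out in $Z$ by the coordinate hyperplanes. The pair $(P,\cH)$ is an inside-out polytope in the sense of \cite{IOP}. The nowhere-zero $k$-flows are the integral points in the relative interior of $kP$ that lie on no hyperplane of $\cH$ \cite[Section 3]{Flows}. Two of them are in the same region when they have the same sign on every edge. The regions correspond to the totally cyclic orientations of $\Gamma$ \cite{GZ}.

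We use two classical consequences of total unimodularity (see, e.g., \cite{Schrijver}).
\begin{enumerate}
\item[(R)] Every real flow $y$ is a convex combination of integral flows $z$ that satisfy $\lfloor y(e)\rfloor\le z(e)\le\lceil y(e)\rceil$ for all $e$. We call such a $z$ a \emph{rounding} of $y$.
\item[(C)] Every integral flow $u$ is a sum $c_1\chi_1+\dots+c_n\chi_n$ with $n\le|E|$, where the $c_i$ are positive integers and each circle flow $\chi_i$, wherever it is nonzero, has the sign of $u$.
\end{enumerate}

\begin{lem}\label{L:segment}
Let $f$ and $u$ be integral flows and $c$ a positive integer. Suppose that $0<|f(e)+jc|<k$ for every edge $e$ and every integer $j$ between $0$ and $u(e)$ inclusive. Then $f$ is joined to $f+cu$ by at most $|E|$ moves. In particular, this many moves join any two nowhere-zero $k$-flows in the same region.
\end{lem}

\begin{proof}
Decompose $u$ by (C). Every partial sum lies between $0$ and $u$ in each coordinate, so we may add the flows $cc_i\chi_i$ one after another. For the last statement take $c=1$.
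\end{proof}

\subsection{Lifts and walls}

Let $x$ be a nowhere-zero $\bbZ_k$-flow. A \emph{lift} of $x$ is a $k$-flow congruent to $x$ modulo $k$. That lifts exist is due to Tutte \cite{Tchromatic}; for the relation of lifts to orientations see \cite{Kochol,BS}. A lift $f$ is \emph{long} at $e$ if $|f(e)|>k/2$.

Modulo $k$, the hyperplanes of $\cH$ and the facets of $kP$ become a single family of \emph{walls}, on which some edge has value $0$. The \emph{depth} $\|x(e)\|$ is the least absolute value of an integer representing $x(e)$. We say $x$ is \emph{$t$-deep on $S\subseteq E$} if $\|x(e)\|\ge t$ for all $e\in S$.

\begin{lem}\label{L:lifts}
Let $x$ be a nowhere-zero $\bbZ_k$-flow.
\begin{enumerate}
\item[(a)] There is a probability distribution on the lifts of $x$ under which each edge $e$ is long with probability at most $\|x(e)\|/k$.
\item[(b)] Any two lifts of $x$ are joined by at most $|E|$ moves.
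\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $x$ as a combination of circle flows and lift the coefficients, to get an integral flow $y\equiv x$. By (R) there is a random rounding $z$ of $y/k$ with mean $y/k$. Then $f=y-kz$ is a lift with mean $0$. The two possible values of $f(e)$ have opposite signs and absolute values $\|x(e)\|$ and $k-\|x(e)\|$. Hence the second has probability $\|x(e)\|/k$.

(b) Two lifts differ by $ku$, where $u$ is an integral flow with $|u|\le1$. Apply Lemma~\ref{L:segment} with $c=k$.
\end{proof}

By (b) we may write $x\sim x'$ to mean that the lifts of $x$ are joined to those of $x'$.

Suppose $x$ and $x+c\chi$ are nowhere zero modulo $k$, where $\chi$ is a circle flow and $c$ is a positive integer. This step \emph{crosses a wall at $e$} if, for an integer $a$ representing $x(e)$, some multiple of $k$ lies strictly between $a$ and $a+c\chi(e)$. The choice of $a$ does not matter.

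\begin{lem}\label{L:cross}
Let $x$ be a nowhere-zero $\bbZ_k$-flow.
\begin{enumerate}
\item[(a)] If $u$ is an integral flow with $|u(e)|<\|x(e)\|$ for all $e$, then $x\sim x+u$.
\item[(b)] Suppose $x+c\chi$ is nowhere zero and the step to it crosses walls at no more than $n$ edges, where $n\ge1$ and $2nc\le k$. Then $x\sim x+c\chi$.
\end{enumerate}
In both cases $O(|E|)$ moves suffice.
\end{lem}

\begin{proof}
(a) If $f$ is a lift of $x$, then $f+u$ is a $k$-flow in the same region.

(b) An edge at which a wall is crossed has depth less than $c$. Since $nc/k<1$, Lemma~\ref{L:lifts}(a) provides a lift $f$ that is long at none of these edges. On them, $|f(e)+c\chi(e)|<2c\le k$. On every other edge, $f(e)+c\chi(e)$ lies in the same interval $(0,k)$ or $(-k,0)$ as $f(e)$. So $f+c\chi$ is a lift of $x+c\chi$, and it is one move away from $f$.
\end{proof}

\subsection{Cotrees}

A \emph{cotree} of $S\subseteq E$ is the complement in $S$ of a maximal forest of the graph $(V,S)$. A flow supported in $S$ is determined by its values on a cotree $B$, and these values are arbitrary. Each edge of $B$ lies in a unique \emph{fundamental circle}, whose other edges belong to the forest.

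\begin{lem}\label{L:cotree}
Let $B$ be a cotree of $S$.
\begin{enumerate}
\item[(a)] For an integer $s\ge2$, any residues modulo $s$ prescribed on $B$ are attained by an integral flow $w$ supported in $S$ with $|w|<s$.
\item[(b)] Every circle flow $\chi$ supported in $S$ is a sum $\phi_1+\dots+\phi_n$ of $n\le|E|$ flows around fundamental circles, with $|\phi_1+\dots+\phi_i|\le2$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take an integral flow $y$ supported in $S$ with the prescribed residues. Put $w=y-sz$, where $z$ is a rounding of $y/s$.

(b) List the edges $e_1,\dots,e_n$ of $B$ on the circle, in the order in which $\chi$ traverses them. Let $\phi_i$ be the flow around the fundamental circle of $e_i$ that agrees with $\chi$ on $e_i$. The sum of all the $\phi_i$ agrees with $\chi$ on $B$, so it equals $\chi$. Now consider the closed walk that follows the circle from the start of $e_1$ to the end of $e_i$ and returns along a path in the forest. Its flow agrees with $\phi_1+\dots+\phi_i$ on $B$, hence everywhere. The walk uses each edge at most twice.
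\end{proof}

Call $S$ \emph{well covered} if it is the union of four of its cotrees; the empty set qualifies. Let $\xi(S)$ be the cyclomatic number of $(V,S)$, and define the \emph{surplus}
$$
g(S):=4\xi(S)-|S|.
$$
It is an integer and is at most $3|E|$.

\begin{lem}\label{L:surplus}
\begin{enumerate}
\item[(a)] Every edge set $T$ has a well-covered subset $S$ with $g(S)\ge g(T)$.
\item[(b)] Let $\Gamma$ be $3$-edge-connected. If $Y\subseteq E\setm S$ and $|Y|>\frac89|E\setm S|$, then $g(S\cup Y)>g(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $S\subseteq T$ of largest surplus. The cotrees of $S$ are the bases of a matroid in which $X\subseteq S$ has rank $\xi(S)-\xi(S\setm X)$. The inequality $g(S\setm X)\le g(S)$ says that $|X|$ is at most four times this rank. By Edmonds' theorem \cite{Edmonds}, a matroid in which this holds for all $X$ is a union of four bases.

(b) Let $(V,S)$ have $p$ components. Then $\xi(S\cup Y)-\xi(S)\ge|Y|-(p-1)$, so
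$$
g(S\cup Y)-g(S)\ge3|Y|-4(p-1).
$$
If $p=1$ this is positive. If $p\ge2$, at least three edges leave each component. Therefore $|E\setm S|\ge\frac32p$, and $3|Y|>4p$.
\end{proof}

\section{Integral $k$-flows}\label{integral}

\begin{thm}\label{T:int}
Let $\Gamma$ be a graph without isthmi and let $k\ge10^9$.
\begin{enumerate}
\item[(a)] Any two nowhere-zero $k$-flows on $\Gamma$ are joined.
\item[(b)] Moreover, $O(|E|^7)$ moves suffice, with an absolute implied constant.
\end{enumerate}
\end{thm}

The plan is to push a flow away from all the walls. A flow that is deep on every edge shares its region with a much smaller flow, and small flows have ample room to move. We make the flow deep on a growing set of edges. Each enlargement uses up depth on the old set, and to recover that depth we must cross walls.

\begin{exam}\label{X:theta}
Some lower bound on $k$ is needed even for three parallel edges. The arrangement has six regions, and for $k=3$ each contains one nowhere-zero flow. These flows are the permutations of $\pm(1,1,-2)$. A move fixes one coordinate, so they fall into two classes of three. Each class consists of the lifts of one $\bbZ_3$-flow.
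\end{exam}

For the rest of this section $k\ge10^9$, and we fix
$$
D:=10^4,\qquad \Theta:=501D.
$$

\subsection{Crossing four walls at a time}

A long circle may meet a great many walls in one step, and then Lemma~\ref{L:cross}(b) does not apply. We avoid this by working on four scales, one for each cotree. On each scale, only one edge of the corresponding cotree is allowed to approach its wall.

\begin{prop}\label{P:transport}
Let $S$ be well covered, let $x$ be a nowhere-zero $\bbZ_k$-flow, and let $u$ be an integral flow supported in $S$ with $|u|\le80\Theta$. If both $x$ and $x+u$ are $D$-deep on $S$, then $x\sim x+u$, and $O(|E|^6)$ moves suffice.
\end{prop}

\begin{proof}
Let $B_1,\dots,B_4$ be cotrees that cover $S$. All auxiliary flows below are supported in $S$. Put
$$
(s_1,s_2,s_3,s_4):=(8192,\,1024,\,128,\,16),\qquad \sigma_j:=s_{j+1}+\dots+s_4,
$$
so that $s_j>6\sigma_j$ for $j=1,2,3$. Represent $x$ by a vector $a\in\bbZ^E$ with $|a|\le k/2$.

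\emph{The endpoints.} By Lemma~\ref{L:cotree}(a), choose in turn integral flows $w_1,w_2,w_3$ with $|w_j|<s_j$ such that
$$
a+w_1+\dots+w_j\equiv s_j/2\pmod{s_j}\quad\text{on }B_j.
$$
Write $a':=a+w_1+w_2+w_3$. Next choose in turn integral flows $y_1,\dots,y_4$ with $|y_i|\le1$. We prescribe the parities of $y_i$ on $B_i$ so that
$$
a'+y_1+2y_2+\dots+2^{i-1}y_i\not\equiv0\pmod{2^i}
$$
at every edge of $B_i$. At each edge at least one of the two parities achieves this, and later terms preserve it. Put
$$
w_4:=y_1+2y_2+4y_3+8y_4,\qquad w:=w_1+\dots+w_4,\qquad b:=a+w.
$$
Then $|w_4|<s_4$ and $|w|<D$. Furthermore,
\begin{gather}
b(e)\not\equiv0\pmod{16}\quad\text{for }e\in S,\label{E:mod}\\
\operatorname{dist}\big(b(e),s_j\bbZ\big)\ge s_j/2-\sigma_j>2\sigma_j\quad\text{for }e\in B_j,\ j\le3.\label{E:grid}
\end{gather}

Let $z$ be a rounding of $(u-w)/s_1$. Then $|w+s_1z-u|<s_1<D$. Lemma~\ref{L:cross}(a) gives $x\sim x+w$ and $x+u\sim x+w+s_1z$. It remains to join $x+w$ to $x+w+s_1z$.

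\emph{The path.} We construct polygonal paths $\Pi_0,\dots,\Pi_4$ from $0$ to $s_1z$ in $Z$. By (C), there is a path $\Pi_0$ whose steps are $s_1$ times circle flows and which stays between $0$ and $s_1z$ in each coordinate.

To obtain $\Pi_j$, cut every segment of $\Pi_{j-1}$ into pieces of the form $s_j\chi$, with $\chi$ a circle flow. Replace each piece by the steps $s_j\phi_1,\dots,s_j\phi_n$ that Lemma~\ref{L:cotree}(b) gives for the cotree $B_j$. The segment that was cut is the \emph{parent} of the new segments. For $j=1,\dots,4$ this construction has three properties.
\begin{enumerate}
\item[(i)] All coordinates of the corners of $\Pi_j$ are multiples of $s_j$.
\item[(ii)] Along a segment of $\Pi_j$, exactly one coordinate in $B_j$ varies.
\item[(iii)] Every point of a segment of $\Pi_j$ is within $2s_j$, in the maximum norm, of a point of its parent.
\end{enumerate}
By (iii), every point $v$ of $\Pi_4$ satisfies
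$$
|w+v|\le|u|+2|w|+s_1+2(s_1+\dots+s_4)<80\Theta+5D<k/2.
$$
So $|b+v|<k$, and the only multiple of $k$ that a coordinate of $b+v$ can meet is $0$. At a corner $v$ of $\Pi_4$, the $\bbZ_k$-flow $x+w+v$ is nowhere zero. On $S$ this follows from (i) and \eqref{E:mod}, and outside $S$ the flow equals $x$.

\emph{The walls.} Let $L_4$ be a segment of $\Pi_4$, and let $L_3,L_2,L_1$ be its successive ancestors. Let $e_j$ be the edge of $B_j$ that varies along $L_j$. We claim that the step along $L_4$ crosses walls only at $e_1,\dots,e_4$.

Edges outside $S$ and edges of $B_4\setm\{e_4\}$ are constant along $L_4$. Take $j\le3$ and $e\in B_j\setm\{e_j\}$. By (i) and (ii), coordinate $e$ is constant on $L_j$ and is a multiple of $s_j$ there. By (iii), $v(e)$ is within $2\sigma_j$ of that multiple for all $v\in L_4$. Now \eqref{E:grid} shows that $b(e)+v(e)\ne0$ throughout $L_4$. Since the $B_j$ cover $S$, the claim follows.

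Thus Lemma~\ref{L:cross}(b), with $c=16$ and $n=4$, applies to every step of $\Pi_4$, and $x\sim x+u$.

Finally, $|z|$ is bounded by an absolute constant, so $\Pi_0$ has $O(|E|)$ segments. Each refinement multiplies the number of segments by at most $8|E|$, and each step of $\Pi_4$ costs $O(|E|)$ moves.
\end{proof}

\begin{cor}\label{C:deepen}
If $S$ is well covered and the nowhere-zero $\bbZ_k$-flow $x$ is $D$-deep on $S$, then $x\sim x'$ for some $x'$ that is $\Theta$-deep on $S$. Again $O(|E|^6)$ moves suffice.
\end{cor}

\begin{proof}
Let $B_1,\dots,B_4$ be as before and put $\theta_j:=3^{4-j}\Theta$. We construct $x'$ from $x$ in four rounds; the intermediate flows may have zeros. In round $j$, Lemma~\ref{L:cotree}(a) with $s=2$ gives an integral flow $y_j$ supported in $S$, with $|y_j|\le1$, that is nonzero on precisely those edges of $B_j$ whose current depth is less than $\theta_j$. Add $2\theta_jy_j$.

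Since $k\ge4\theta_j$, the result is $\theta_j$-deep on $B_j$. The later rounds change each value by at most $2(\theta_{j+1}+\dots+\theta_4)=\theta_j-\Theta$. So the final flow $x'$ is $\Theta$-deep on $S$. The total change $u=\sum_j2\theta_jy_j$ has $|u|\le80\Theta$, and Proposition~\ref{P:transport} applies.
\end{proof}

\subsection{Enlarging the deep set}

\begin{lem}\label{L:grow}
Let $\Gamma$ be $3$-edge-connected, let $S\ne E$, and let the nowhere-zero $\bbZ_k$-flow $x$ be $\Theta$-deep on $S$. Then $x\sim x'$ for some $x'$ that is $D$-deep on a set $S'$ with $g(S')>g(S)$. Here $O(|E|)$ moves suffice.
\end{lem}

\begin{proof}
Choose a lift $f$ of $x$ at random as in Lemma~\ref{L:lifts}(a). Independently, choose $c$ uniformly from the fifty numbers $2D,4D,\dots,100D$. Call an edge $e\notin S$ \emph{bad} if
$$
|f(e)|>k-\Theta\qquad\text{or}\qquad\big|\,|f(e)|-jc\,\big|<D\ \text{ for some }j\in\{1,\dots,5\}.
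$$
The first event requires that $e$ be long and have depth less than $\Theta$. Its probability is therefore at most $\Theta/k<1/90$. Given $f$ and $j$, at most one value of $c$ satisfies the second inequality, so the second event has probability at most $1/10$. As $\frac1{90}+\frac1{10}=\frac19$, we can fix $f$ and $c$ so that fewer than $\frac19|E\setm S|$ edges are bad.

Let $Y$ consist of the remaining edges of $E\setm S$. We have
\begin{equation}\label{E:room}
D\le|f(e)+jc|\le k-D\qquad\text{for }e\in S\cup Y\text{ and }1\le|j|\le5.
\end{equation}
Indeed, $5c\le\Theta-D$. On $S$ we use $\Theta\le|f(e)|\le k-\Theta$, and on $Y$ we use the definition of a bad edge.

Let $S'$ be $S\cup Y$ with the isthmi of $(V,S\cup Y)$ deleted. Deleting isthmi does not change the cyclomatic number, so $g(S')\ge g(S\cup Y)>g(S)$ by Lemma~\ref{L:surplus}(b). By Seymour's theorem there is a $6$-flow $h$ whose support is exactly $S'$. By \eqref{E:room} and Lemma~\ref{L:segment}, $f$ is joined to $f+ch$. Let $x'$ be the residue of $f+ch$ modulo $k$. It is $D$-deep on $S'$ by \eqref{E:room}.
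\end{proof}

\begin{proof}[Proof of Theorem \ref{T:int}]
Assume $\Gamma$ is $3$-edge-connected and fix a nowhere-zero $6$-flow $h$ on it. We join every nowhere-zero $k$-flow to $h$.

Let $x$ be the residue of the given flow, and begin with $S=\varnothing$. We maintain the condition that $S$ is well covered and $x$ is $D$-deep on $S$. As long as $S\ne E$, apply Corollary~\ref{C:deepen} and then Lemma~\ref{L:grow}. Replace $x$ by the resulting flow, and replace $S$ by the well-covered subset of $S'$ that Lemma~\ref{L:surplus}(a) provides. The surplus increases strictly each time. So after at most $3|E|$ repetitions, and $O(|E|^7)$ moves, we reach $S=E$.

We now have a flow $f$ with $D\le|f(e)|\le k-D$ on every edge. Put $m:=\lceil k/D\rceil$, so that $6m\le k$, and let $z$ be a rounding of $f/D$. Then $z$ is a nowhere-zero $m$-flow in the same region as $f$, so $f$ is joined to $z$. No value of $z$ is divisible by $m$, so Lemma~\ref{L:segment} with $c=m$ joins $z$ to $z+mh$. Finally, $z+mh$ lies in the same region as $h$. These three stages take at most $3|E|$ moves.
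\end{proof}

The theorem gives a random walk on the flows that Kochol's polynomial counts. Pick a circle flow $\chi$ and an integer $c$ with $|c|<2k$, both uniformly, and add $c\chi$ if the result is a nowhere-zero $k$-flow. This walk is symmetric and may stand still. For $k\ge10^9$ it is also irreducible, so it converges to the uniform distribution.

\begin{prob}
What is the least $k_0$ such that Theorem~\ref{T:int}(a) holds for all $k\ge k_0$? By \cite{EHLMNS} it exceeds $5$. We have made little effort to improve our constant.
\end{prob}

\begin{prob}
Does the theorem extend to signed graphs, with moves along circuits of the signed-graphic matroid? There the inside-out polytope is only half integral \cite{Flows}, so (R) and our proof of Lemma~\ref{L:lifts} break down.
\end{prob}

\section{Group-valued flows}\label{group}

For flows in a group there is no range to respect, and no lifts are needed. The surplus argument then yields a smaller constant.

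\begin{thm}\label{T:group}
Let $\Gamma$ be a graph without isthmi and let $A$ be a finite abelian group with $|A|\ge4\cdot10^5$. Then any two nowhere-zero $A$-flows on $\Gamma$ are joined.
\end{thm}

We need a substitute for depth. For a sequence $\alpha=(a_1,\dots,a_n)$ in $A$, let $\sums{\alpha}_r$ be the set of sums $\sum\epsilon_ia_i$ with integer coefficients $|\epsilon_i|\le r$. The empty sequence gives $\{0\}$. Write $\sums{\alpha}:=\sums{\alpha}_1$. A flow \emph{avoids} a subset of $A$ on $S$ if it takes no value in that subset on $S$.

For a quadruple $\alpha$, an \emph{$\alpha$-flow on $S$} is a flow $a_1y_1+\dots+a_4y_4$ in which each $y_i$ is an integral flow supported in $S$ with $|y_i|\le1$.

\begin{lem}\label{L:avoid}
Let $S$ be well covered, let $\alpha=(a_1,\dots,a_4)$, and let $x$ be an $A$-flow.
\begin{enumerate}
\item[(a)] If $x$ is nowhere zero and avoids $\sums{\alpha}$ on $S$, then $x$ is joined to $x+p$ for every $\alpha$-flow $p$ on $S$.
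\item[(b)] Suppose that sets $R_e\subseteq A$ are given for $e\in S$, and that
$$
a_j\notin R_e-R_e+\sums{a_{j+1},\dots,a_4}_2\qquad\text{for all $j$ and $e$.}
$$
Then there is an $\alpha$-flow $p$ on $S$ such that $(x+p)(e)\notin R_e$ for all $e\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (C), each $y_i$ is a sum of circle flows with disjoint supports. Add the corresponding multiples one at a time. At every stage the total change lies in $\sums{\alpha}$ on $S$ and is zero elsewhere. Since $\sums{\alpha}=-\sums{\alpha}$, no zero value appears.

(b) Let $B_1,\dots,B_4$ be cotrees covering $S$. We add $a_1y_1,\dots,a_4y_4$ in that order. In round $j$, put $T_e:=R_e+\sums{a_{j+1},\dots,a_4}$. By Lemma~\ref{L:cotree}(a), take $y_j$ to be nonzero on precisely those $e\in B_j$ whose current value lies in $T_e$. By hypothesis $\pm a_j\notin T_e-T_e$, so after this round no edge $e\in B_j$ has its value in $T_e$. The later rounds add an element of $\sums{a_{j+1},\dots,a_4}$, which cannot bring that value into $R_e$.
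\end{proof}

Call two quadruples $\alpha$ and $\beta=(b_1,\dots,b_4)$ \emph{independent} if
$$
\sum\epsilon_ia_i+\sum\epsilon_i'b_i\ne0
$$
whenever the eight coefficients lie in $\{0,\pm1,\pm2\}$ and at least one of them is $\pm1$. In that case Lemma~\ref{L:avoid}(b) applies to $\alpha$ with $R_e=\sums{\beta}$, and to $\beta$ with $R_e=\sums{\alpha}$. Together with part (a), this lets us \emph{switch}. That is, a nowhere-zero flow that avoids one of $\sums{\alpha}$, $\sums{\beta}$ on a well-covered set $S$ is joined to a flow that avoids the other on $S$ and is unchanged outside $S$.

\begin{proof}[Proof of Theorem \ref{T:group}]
Assume $\Gamma$ is $3$-edge-connected. Up to sign, independence excludes $(5^8-3^8)/2=192032$ relations. For uniformly random $\alpha$ and $\beta$, each relation holds with probability $1/|A|$, because it has a coefficient $\pm1$. Since $192032<|A|/2$, we can fix an $\alpha$ that is independent of more than half of all quadruples $\beta$.

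\emph{Every nowhere-zero flow is joined to one that avoids $\sums{\alpha}$ on $E$.} Consider the pairs $(x,S)$ in which $x$ is joined to the given flow and avoids $\sums{\alpha}$ on $S$. Take one with $g(S)$ largest. By Lemma~\ref{L:surplus}(a) we may assume $S$ is well covered. Suppose $S\ne E$.

Choose $\beta$ uniformly among the quadruples independent of $\alpha$. There are $80$ nonzero coefficient vectors in $\{0,\pm1\}^4$. So a given nonzero element of $A$ lies in $\sums{\beta}$ with probability at most $160/|A|<1/9$. Hence, for some $\beta$, the set
$$
Y:=\{e\in E\setm S: x(e)\notin\sums{\beta}\}
$$
has more than $\frac89|E\setm S|$ elements. Switching on $S$ gives a flow that avoids $\sums{\beta}$ on $S\cup Y$. By Lemma~\ref{L:surplus}, $S\cup Y$ has a well-covered subset $S'$ with $g(S')>g(S)$. Switching back on $S'$ contradicts the choice of $(x,S)$.

So $S=E$. In particular, $E$ is well covered.

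\emph{All flows that avoid $\sums{\alpha}$ on $E$ are joined.} Fix a $\beta$ independent of $\alpha$. Let $y$ be any $A$-flow, possibly with zeros. By Lemma~\ref{L:avoid}(b), there are an $\alpha$-flow $p$ and a $\beta$-flow $q$ such that, on all of $E$, $y+p$ avoids $\sums{\beta}$ and $y+q$ avoids $\sums{\alpha}$. By Lemma~\ref{L:avoid}(a), both are joined to $y+p+q$. Keeping $p$ fixed, we see that the class $\kappa(y)$ of flows joined to $y+q$ does not depend on the choice of $q$. If $y$ itself avoids $\sums{\alpha}$ we may take $q=0$, and then $y\in\kappa(y)$. So it suffices to prove that $\kappa$ is constant.

Put $\Delta_j:=\sums{a_1,\dots,a_4,b_{j+1},\dots,b_4}_2$. Call $t\in A$ \emph{regular} if neither $t$ nor $-t$ lies in any of the four sets $b_j+\Delta_j$. At most
$$
2(5^7+5^6+5^5+5^4)=195000<|A|/2
$$
elements are not regular, so the regular elements generate $A$. Consequently the flows $t\chi$, with $t$ regular and $\chi$ a circle flow, generate the group of all $A$-flows.

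Given such a flow $t\chi$, put $R_e:=\sums{\alpha}+\{0,-t\chi(e)\}$. Then
$$
R_e-R_e+\sums{b_{j+1},\dots,b_4}_2\subseteq\Delta_j+\{0,t,-t\}.
$$
The right side does not contain $b_j$, by independence and regularity. Lemma~\ref{L:avoid}(b) now gives a $\beta$-flow $q$ for which both $y+q$ and $y+t\chi+q$ avoid $\sums{\alpha}$ on $E$. These two flows are nowhere zero and differ by one move. Therefore $\kappa(y)=\kappa(y+t\chi)$ for every $y$, and $\kappa$ is constant.
\end{proof}

\begin{prob}
Our proof for groups gives no polynomial bound on the number of moves that is independent of $A$, because each regular step is handled separately. What is the true order of the number of moves needed, for groups and for integral flows? Is it linear in $|E|$?
\end{prob}

\end{document}
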